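\documentclass{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the $E_{\gamma}$-Resolvability Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Cuff and Verd\'u determined how fast $\gamma$ must grow if a
codebook of rate $R$, sent through a discrete memoryless channel $W$, is
to approximate a product measure $\pi^{\otimes n}$ in $E_\gamma$. For
every tolerated error in $(0,1)$, the exponent is
$\min_Q\{D(QW\|\pi)+[I(Q,W)-R]^+\}$. We give a short, self-contained
proof. Achievability, for general alphabets, follows from Markov's
inequality and the law of large numbers. The strong converse follows from
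Chebyshev's inequality applied to a single likelihood ratio test, which
is formed by adding to the output distribution of the code one product
distribution for each input type. No typical sets or conditional types
are needed. The argument also gives an $O(\sqrt n)$ remainder for targets
of full support, and the converse extends to arbitrary output alphabets.
\end{abstract}

\begin{IEEEkeywords}
Resolvability, soft covering, $E_\gamma$ metric, strong converse
\end{IEEEkeywords}

\section{Introduction}
\emph{Channel resolvability} \cite{hv}, a problem with roots in Wyner's
work on common information \cite{wyner}, asks how small a codebook can be
if a uniformly chosen codeword is to produce a channel output resembling
a prescribed distribution. Liu, Cuff and Verd\'u \cite{lcv} measured the
resemblance by $E_\gamma$, which is total variation at $\gamma=1$ and
becomes more lenient as $\gamma$ grows. Their main result is that, for a
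memoryless channel $W$, a target $\pi^{\otimes n}$ and a rate $R$, the
least exponential growth rate of $\gamma$ is
\begin{align}
\min_Q\{D(QW\|\pi)+[I(Q,W)-R]^+\}. \label{e_formula}
\end{align}
They proved achievability for general alphabets and a strong converse for
finite ones.

Most of the work lies in the converse. The proof in
\cite[Section~IV-C]{lcv} introduces a special notion of conditional
typicality and establishes three lemmas about it. It then estimates a
union of conditionally typical sets one output type at a time, and
removes the typicality parameter with a semicontinuity lemma. For total
variation, Watanabe and Hayashi \cite{wh} had earlier split the codewords
into two classes, according to whether their type induces an output close
to the target. They treated one class with typical sets, and the other
with a likelihood ratio test and a perturbation bound for linear
programs. This split was carried over to classical-quantum channels in
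\cite{hcg}. Yu and Tan \cite{yt} and Yu \cite{yu} studied the analogue of
\eqref{e_formula} for R\'enyi divergences. Their results for orders below
one offer another route to the $E_\gamma$ converse, in which one first
obtains a single-letter bound at each order and then lets the order tend
to one.

In this paper both halves of the theorem are read off from the same two
likelihood ratios. If one of $M$ codewords, $c$, is sent and $x^n$ is
received, these are
\begin{align}
\frac{W_c(x^n)}{M\pi^{\otimes n}(x^n)}
\quad\text{and}\quad
\frac{(QW)^{\otimes n}(x^n)}{\pi^{\otimes n}(x^n)}, \label{e_two}
\end{align}
where $Q$ is either the law from which the letters of $c$ were drawn or
the type of $c$. The larger of their two exponents is exactly the
expression minimized in \eqref{e_formula}.
\begin{itemize}
\item For a random codebook, the density of the output has conditional
mean at most the sum of the two ratios. Markov's inequality gives
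achievability (Section~\ref{sec_ach}).
\item For any codebook, one measure of polynomial mass has a density that
dominates both ratios for all codewords at once. Chebyshev's inequality
gives the converse (Section~\ref{sec_conv}).
\end{itemize}

The main simplification is in the converse, and its ingredients have
precedents. Mixing product output distributions over input types is a
device from Hayashi's channel coding converse \cite{h09}. Chebyshev's
inequality is applied to the first ratio in \eqref{e_two} in \cite{wh}.
What we add is the use of the \emph{sum} of the type mixture and the
output distribution of the code as a single test. This removes the
typical sets, the enumeration of output types and the perturbation
analysis. For achievability we claim only economy: the symmetry step and
the remark that a first moment suffices are in \cite[Section~IV-A]{lcv},
and similar two-term bounds for other divergences appear in
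\cite{h06} and \cite[Lemma~1]{yt}.

We do not revisit the other topics of \cite{lcv}, such as its one-shot
refinements for $\gamma$ near $1$, worst-case targets, or applications.
No result of \cite{lcv} is used below.

\section{Preliminaries}
\subsection{Distance Measures}
Logarithms are natural. For a probability measure $P$, a finite
nonnegative measure $\pi$ and $\gamma>0$, let
\begin{align}
E_\gamma(P\|\pi):=\sup_{\mathcal A}\{P(\mathcal A)-\gamma\pi(\mathcal A)\}.
\label{e_def}
\end{align}
If $P$ has density $p$ with respect to $\pi$, the \emph{excess relative
information} is $\bar F_\gamma(P\|\pi):=P(p>\gamma)$. The supremum in
\eqref{e_def} is then attained at $\{p>\gamma\}$, so
\begin{align}
E_\gamma(P\|\pi)\le\bar F_\gamma(P\|\pi). \label{e_EF}
\end{align}
The relative entropy $D(P\|\pi)$ is $\int\log p\,{\rm d}P$ if $P\ll\pi$,
and $+\infty$ otherwise. The negative part of $\log p$ is always
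$P$-integrable, because $\int p^{-1}{\rm d}P$ is at most the mass of
$\pi$.

\subsection{The Resolvability Problem}
A channel $W$ assigns to each $u\in\mathcal U$ a distribution $W_u$ on
$\mathcal X$, and $QW$ denotes the output distribution under the input
distribution $Q$. On general alphabets we make the usual assumption that
densities can be chosen jointly measurable in the input and the output.
For $c=(u_1,\dots,u_n)\in\mathcal U^n$ put $W_c:=\prod_iW_{u_i}$. A
codebook $c^M=(c_1,\dots,c_M)$ of such words induces the output
distribution
\begin{align}
P_{c^M}:=\frac1M\sum_{m=1}^MW_{c_m}.
\end{align}

\begin{defn}[\cite{lcv}]\label{defn_ach}
Fix $W$, a finite nonnegative measure $\pi$ on $\mathcal X$, $R\ge0$ and
$0<\epsilon<1$. The pair $(g,R)$ is \emph{$\epsilon$-achievable} if there
are codebooks $c^{M_n}$ of blocklength $n$ and numbers $\gamma_n>0$ with
\begin{gather}
\limsup_{n\to\infty}\frac{\log M_n}{n}\le R,\qquad
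\limsup_{n\to\infty}\frac{\log\gamma_n}{n}\le g, \label{e_rates}\\
\sup_nE_{\gamma_n}(P_{c^{M_n}}\|\pi^{\otimes n})\le\epsilon.
\end{gather}
The infimum of such $g$ is denoted by $G_\epsilon(R)$.\footnote{We allow
$\gamma_n<1$ because \eqref{e_formula} can be negative when $\pi$ has
mass greater than one. Requiring $\gamma_n\ge1$ replaces $G_\epsilon(R)$
by its positive part.}
\end{defn}

Write $D(W\|\pi|Q):=\int D(W_u\|\pi)\,{\rm d}Q(u)$. By the chain rule
this equals $D(QW\|\pi)+I(Q,W)$, so the expression minimized in
\eqref{e_formula} is
\begin{align}
\phi(Q,R):=\max\{D(W\|\pi|Q)-R,\;D(QW\|\pi)\}. \label{e_phi}
\end{align}
We set $\Phi(R):=\inf_Q\phi(Q,R)$.

\section{Channel Resolvability}
\subsection{One-shot Achievability Bound}\label{sec_ach}
The alphabets in this subsection are arbitrary.

\begin{thm}\label{thm_one}
Suppose that $W_u$ has density $w(u,\cdot)$ with respect to $\pi$ for
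$Q$-almost every $u$, and let $q(x):=\int w(u,x)\,{\rm d}Q(u)$. If
$U_1,\dots,U_M$ are i.i.d.\ according to $Q$, then for every $\gamma>0$,
\begin{align}
\mathbb E[\bar F_\gamma(P_{U^M}\|\pi)]
\le\mathbb E\left[\min\left\{1,\frac{\Lambda}{\gamma}\right\}\right],
\label{e_one}
\end{align}
where $\Lambda:=\frac1Mw(U_1,X)+q(X)$ and $X$ is the channel output for
the input $U_1$.
\end{thm}
\begin{proof}
The density of $P_{U^M}$ is $p=\frac1M\sum_mw(U_m,\cdot)$. By symmetry
among the codewords, the left side of \eqref{e_one} equals
$\mathbb P[p(X)>\gamma]$. Since $U_2,\dots,U_M$ are independent of
$(U_1,X)$,
\begin{align*}
\mathbb E[p(X)\,|\,U_1,X]=\frac{w(U_1,X)}{M}+\frac{M-1}{M}q(X)\le\Lambda.
\end{align*}
Now apply Markov's inequality conditionally on $(U_1,X)$.
\end{proof}

\begin{cor}\label{cor_ach}
Suppose $\phi(Q,R)<\infty$, and draw $M_n=\lfloor e^{nR}\rfloor$
codewords independently from $Q^{\otimes n}$. If $\gamma_n=e^{nE}$ with
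$E>\phi(Q,R)$, then the expected values of $\bar F_{\gamma_n}$ and
$E_{\gamma_n}$ between the output distribution and $\pi^{\otimes n}$ tend
to zero. Moreover, $(\phi(Q,R),R)$ is $\epsilon$-achievable for every
$0<\epsilon<1$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm_one} to the $n$-fold products. Then $\Lambda$
becomes
\begin{align}
\Lambda_n=\frac1{M_n}\prod_{i=1}^nw({\sf U}_i,{\sf X}_i)
+\prod_{i=1}^nq({\sf X}_i), \label{e_Lambda}
\end{align}
where the $({\sf U}_i,{\sf X}_i)$ are i.i.d.\ input-output pairs with
${\sf U}_i\sim Q$. The logarithms of the factors in the two products have
finite means $D(W\|\pi|Q)$ and $D(QW\|\pi)$. By the law of large numbers,
$\frac1n\log\Lambda_n\to\phi(Q,R)$ in probability. Hence
$\Lambda_n/\gamma_n\to0$ in probability, and the first claim follows from
\eqref{e_one}, \eqref{e_EF} and bounded convergence.

The same holds for $\gamma_n=\exp(n\phi(Q,R)+n\delta_n)$ if
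$\delta_n\downarrow0$ slowly enough. For the finitely many $n$ at which
the right side of \eqref{e_one} still exceeds $\epsilon$, enlarge
$\gamma_n$ until it does not. For each $n$, some codebook is at least as
good as the average.
\end{proof}

\subsection{Converse for Stationary Memoryless Outputs}\label{sec_conv}
We can now state the main theorem of \cite{lcv}.

\begin{thm}[$E_\gamma$-Resolvability]\label{thm_main}
Let $\mathcal U$ and $\mathcal X$ be finite, and let $\pi$ be any finite
nonnegative measure on $\mathcal X$. For all $R\ge0$ and $0<\epsilon<1$,
\begin{align}
G_\epsilon(R)=\min_Q\{D(QW\|\pi)+[I(Q,W)-R]^+\}.
\end{align}
Moreover, if \eqref{e_rates} holds with $g<\Phi(R)$, then
$E_{\gamma_n}(P_{c^{M_n}}\|\pi^{\otimes n})\to1$.
\end{thm}

Corollary~\ref{cor_ach} gives $G_\epsilon(R)\le\Phi(R)$. The converse
rests on a bound that holds at every blocklength. When $\pi$ has full
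support, fix $K>0$ such that
\begin{align}
\sum_xT(x)\log^2\frac{T(x)}{\pi(x)}\le K \label{e_K}
\end{align}
for every distribution $T$ on $\mathcal X$. Such a $K$ exists because the
left side is continuous in $T$.

\begin{lem}\label{lem_conv}
Let $\pi$ have full support. For any codebook $c^M$ of blocklength $n$
and rate $r:=\frac1n\log M$, and any $\gamma,t>0$,
\begin{align}
E_\gamma(P_{c^M}\|\pi^{\otimes n})
\ge1-\frac{nK}{t^2}-\gamma(n+1)^{|\mathcal U|}e^{t-n\Phi(r)}.
\label{e_conv}
\end{align}
\end{lem}
\begin{proof}
Summing over the types (empirical distributions) $Q$ of words in
$\mathcal U^n$, define
\begin{align}
S&:=P_{c^M}+\sum_Q(QW)^{\otimes n}, \label{e_S}\\
\mathcal A&:=\left\{x^n:\log\frac{S(x^n)}{\pi^{\otimes n}(x^n)}
\ge n\Phi(r)-t\right\}.
\end{align}
The mass of $S$ is at most
$1+(n+1)^{|\mathcal U|-1}\le(n+1)^{|\mathcal U|}$, so
\begin{align}
\pi^{\otimes n}(\mathcal A)\le(n+1)^{|\mathcal U|}e^{t-n\Phi(r)}.
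\label{e_small}
\end{align}

Fix a codeword $c=(u_1,\dots,u_n)$, let $Q$ be its type, and let
$X^n\sim W_c$. Since $S\ge W_c/M$ and $S\ge(QW)^{\otimes n}$, the
variable $\log\frac{S(X^n)}{\pi^{\otimes n}(X^n)}$ is at least as large
as each of
\begin{align}
\sum_{i=1}^n\log\frac{W_{u_i}(X_i)}{\pi(X_i)}-nr
\quad\text{and}\quad
\sum_{i=1}^n\log\frac{QW(X_i)}{\pi(X_i)}. \label{e_sums}
\end{align}
Both sums have independent terms. The first has mean $nD(W\|\pi|Q)-nr$,
and variance at most $nK$ by \eqref{e_K} with $T=W_{u_i}$. Because
$\sum_iW_{u_i}=nQW$, the second has mean $nD(QW\|\pi)$, and variance at
most $nK$ by \eqref{e_K} with $T=QW$. The larger of the two means is
$n\phi(Q,r)\ge n\Phi(r)$. Chebyshev's inequality for the sum with the
larger mean gives
\begin{align}
W_c(\mathcal A)\ge1-\frac{nK}{t^2}.
\end{align}
Averaging over the codewords gives the same bound for
$P_{c^M}(\mathcal A)$. Substitute this and \eqref{e_small} into
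\eqref{e_def}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that \eqref{e_rates} holds with $g<\Phi(R)$. If $\pi$ has full
support, apply Lemma~\ref{lem_conv} with $t=n^{2/3}$. By \eqref{e_phi},
$\Phi(r)\ge\Phi(R)-[r-R]^+$. So the last term in \eqref{e_conv} vanishes
exponentially, and $E_{\gamma_n}\to1$.

For general $\pi$, add $\eta>0$ to each $\pi(x)$, and let $\phi_\eta$ be
the resulting version of \eqref{e_phi}. This can only decrease
$E_\gamma$, so it suffices to find an $\eta$ with
$\min_Q\phi_\eta(Q,R)>g$. The functions $\phi_\eta(\cdot,R)$ are
continuous and increase to $\phi(\cdot,R)$ as $\eta\downarrow0$. The
compact sets $\{Q:\phi_\eta(Q,R)\le g\}$ are therefore nested with empty
intersection, and one of them is empty, as required. This also shows that
$\phi(\cdot,R)$ is lower semicontinuous, so its minimum is attained.
\end{proof}

\begin{rem}
Solving for the rate gives the form of the theorem announced in the
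abstract of \cite{lcv}. By \eqref{e_phi}, $\phi(Q,R)\le E$ holds exactly
when $D(QW\|\pi)\le E$ and $R\ge D(QW\|\pi)+I(Q,W)-E$. Hence $(E,R)$ is
$\epsilon$-achievable for every $R\ge0$ above
\begin{align}
\inf_{Q:\,D(QW\|\pi)\le E}\{D(QW\|\pi)+I(Q,W)-E\},
\end{align}
on any alphabets. On finite alphabets it is not $\epsilon$-achievable for
any $R$ below this value.
\end{rem}

\begin{rem}
If $\pi$ is a probability measure, then $\Phi(R)>0$ unless some $Q$ has
$QW=\pi$ and $I(Q,W)\le R$. Taking $\gamma_n=1$ in Theorem~\ref{thm_main}
thus recovers the strong converse of \cite{wh} for total variation.
\end{rem}

\subsection{Two Refinements}
The proof of the theorem is complete. We record two further conclusions
that cost little more.

\begin{cor}
Let $\mathcal U$ and $\mathcal X$ be finite and let $\pi$ have full
support. Fix $R\ge0$ and $0<\epsilon<1$. Let $\gamma_n^*$ be the infimum
of the $\gamma$ for which some codebook of blocklength $n$ and size
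$\lfloor e^{nR}\rfloor$ has $E_\gamma\le\epsilon$. Then
\begin{align}
\log\gamma_n^*=n\Phi(R)+O(\sqrt n).
\end{align}
\end{cor}
\begin{proof}
Lemma~\ref{lem_conv} with $t^2=2nK/(1-\epsilon)$, together with
$\Phi(r)\ge\Phi(R)$ for $r\le R$, gives
\begin{align*}
\gamma_n^*\ge\tfrac12(1-\epsilon)(n+1)^{-|\mathcal U|}e^{n\Phi(R)-t}.
\end{align*}
For the upper bound let $Q$ attain $\Phi(R)$, and take $t^2=4nK/\epsilon$.
By \eqref{e_K}, the logarithm of each product in \eqref{e_Lambda} has
variance at most $nK$. Since $M_n\ge e^{nR}/2$, Chebyshev's inequality
gives $\Lambda_n\le3e^{n\Phi(R)+t}$ with probability at least
$1-\epsilon/2$. Then \eqref{e_one} gives
$\gamma_n^*\le6e^{n\Phi(R)+t}/\epsilon$.
\end{proof}

The next result uses a standard fact: $D(P\|\pi)$ is the supremum of the
relative entropies between the restrictions of $P$ and $\pi$ to finite
measurable partitions, and these do not decrease under refinement. See
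\cite{veh} for probability measures; the case of a finite $\pi$ follows
by normalization.

\begin{prop}
Theorem~\ref{thm_main} holds for finite $\mathcal U$ and an arbitrary
measurable space $\mathcal X$.
\end{prop}
\begin{proof}
Achievability is again Corollary~\ref{cor_ach}. For a finite partition
$\mathcal P$ of $\mathcal X$, let $\phi_{\mathcal P}$ be \eqref{e_phi}
for the quantized channel and target. The functions
$\phi_{\mathcal P}(\cdot,R)$ are lower semicontinuous. Since $\mathcal U$
is finite, they increase under refinement to $\phi(\cdot,R)$, whose
minimum is therefore attained. Let $g<\Phi(R)$. The compact sets
$\{Q:\phi_{\mathcal P}(Q,R)\le g\}$ have empty intersection, and finitely
many partitions have a common refinement, so one of these sets is empty.
Apply Theorem~\ref{thm_main} to that partition, and note that quantizing
the output can only decrease $E_\gamma$.
\end{proof}

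\begin{rem}\label{rem_inf}
The converse can fail when both alphabets are infinite. Let
$\pi(x)=2^{-x}$ on $\{1,2,\dots\}$. For $k\in\mathcal U=\{2,3,\dots\}$,
let $W_k$ be the mixture of $\pi$ and a point mass at $k^2$, with weight
$1/k$ on the latter. Quantizing to the event $\{k^2\}$ shows that
$D(W_k\|\pi)\ge(k-1)\log2$, so $\Phi(0)\ge\log2$. However, the single
codeword $(k,\dots,k)$ has $E_1\le n/k$, and $k$ may depend on $n$. Thus
$G_\epsilon(0)\le0$.
\end{rem}

\section{Conclusion and Future Work}
The formula \eqref{e_formula} is the exponent of the larger of the two
likelihood ratios in \eqref{e_two}, minimized over the input. A random
codebook does essentially no worse than this, and the measure \eqref{e_S}
shows that no codebook does essentially better. The argument does not
identify the coefficient of $\sqrt n$ in $\log\gamma_n^*$. It would also
be interesting to know which channels with infinite input alphabets
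satisfy the converse, given Remark~\ref{rem_inf}.

\end{document}
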